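# A determinant proof of the classification of weak Bruhat interval modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, Yang and Yu proved that two weak Bruhat interval modules of a $0$-Hecke algebra are isomorphic exactly when the intervals are isomorphic by a descent-preserving map. We give a short new proof, valid for every Coxeter group. The isomorphism of intervals is obtained by choosing any nonzero term in the determinant of a module isomorphism. Beyond the elementary properties of length and Bruhat order, we use only the lifting property.

## 1. Introduction

Let $(W,S)$ be a Coxeter system, not necessarily finite, with length function $\ell$. The left descent set of $x\in W$ is
$$D(x)=\{s\in S:\ell(sx)<\ell(x)\}.$$
For each $s\in S\setminus D(x)$, draw an *edge* $x\to sx$ labelled $s$. The *left weak order* is defined by $x\le_L y$ if there is a directed path from $x$ to $y$. Its intervals are written $[u,v]_L$.

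The $0$-Hecke algebra $H$ is the unital $\mathbb C$-algebra generated by elements $\pi_s$ for $s\in S$, subject to $\pi_s^2=\pi_s$ and the braid relations. For $u\le_L v$, the *weak Bruhat interval module* $B(u,v)$ has basis $I=[u,v]_L$ and action
$$
\pi_s x=\begin{cases}
x&\text{if } s\in D(x),\\
sx&\text{if } s\notin D(x)\text{ and } sx\in I,\\
0&\text{if } s\notin D(x)\text{ and } sx\notin I.
\end{cases}
$$
These modules were introduced for symmetric groups by Jung, Kim, Lee and Oh [5], and extended to other Coxeter groups in [1, 3]. A map $\sigma$ between subsets of $W$ is *descent-preserving* if $D(\sigma(x))=D(x)$ for all $x$ in its domain.

**Theorem** (Liao–Yang–Yu [8, Theorem 4.11]). *Let $I=[u,v]_L$ and $I'=[u',v']_L$ be nonempty intervals, and put $M=B(u,v)$ and $M'=B(u',v')$. The following are equivalent.*

1. *$M\cong M'$ as $H$-modules.*
2. *$vu^{-1}=v'u'^{-1}$, and $D(x)=D(xu^{-1}u')$ for all $x\in I$.*
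3. *There is a descent-preserving poset isomorphism $(I,\le_L)\to(I',\le_L)$.*
4. *The rule $x\mapsto xu^{-1}u'$ defines an $H$-module isomorphism $M\to M'$.*

### Previous results

The classification problem was posed in [5]. Kim, Lee and Oh conjectured the implication (1) $\Rightarrow$ (3) for symmetric groups [6, Conjecture 7.2]. They proved it for intervals coming from regular Schur labeled skew shape posets, using projective covers and injective hulls. Their recent paper [7] gives a related criterion for certain dual plactic class modules.

The only proof of the general theorem known to us is that of [8]. The difficulty is that a module isomorphism $f$ need not send basis elements to multiples of basis elements. The proof in [8] tracks the supports of $f(x)$ and $f^{-1}(y)$ and the least lengths occurring in them. This takes nine preparatory statements (4.1–4.9). Three of them assume the desired conclusion in lower ranks, and they are combined in a simultaneous induction on two assertions. Five further statements (3.2–3.6) relate conditions (2) and (3).

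### What is new

Our contribution is a simpler proof of the full theorem. It rests on one observation: the image of any product of the $\pi_s$ is spanned by basis elements. A nonzero term of $\det f$ therefore gives a bijection $I\to I'$ that matches all these images at once. We then discard $f$ and check directly that this bijection is $x\mapsto xu^{-1}u'$.

This replaces both the analysis of supports and the simultaneous induction. No result of [8] is used. The proof also shows that an interval module is determined by this arrangement of subspaces alone (Section 4).

Three ingredients are borrowed ideas. Extracting a bijection from a determinant is a classical device, familiar from linear-algebra proofs of the Sperner property [9, Chapter 4]. The monotonicity lemma below is well known; see [4, Proposition 4.5] for finite $W$. The lifting property is also used to recognize the label of an edge in [8, Lemmas 3.2–3.3], which extend [6, Proposition 4.1].

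## 2. Preliminaries

Write $\le$ for the Bruhat order. We use the following textbook facts [2, Chapter 2]:

- $x\le_L y$ implies $x\le y$.
- $x<y$ implies $\ell(x)<\ell(y)$.
- Only finitely many elements lie below a given element. In particular, $I$ and $I'$ are finite.

We also use the lifting property [2, Proposition 2.2.7]:
$$
x\le y\ \text{ and }\ s\in D(y)\setminus D(x)\quad\Longrightarrow\quad sx\le y. \tag{L}
$$

A *monomial* is a product of generators $\pi_s$, possibly empty. A monomial $p$ maps $I$ into $I\cup\{0\}$. Hence
$$
\text{the subspace } pM \text{ has basis } pI\setminus\{0\}=I\cap pM. \tag{B}
$$

**Lemma.** *If $x,y\in I$ satisfy $x\le y$, and $p$ is a monomial with $px\ne0$ and $py\neq0$, then $px\le py$.*

*Proof.* Applying the factors of $p$ one at a time, we may assume $p=\pi_s$. We have $x\le y\le\pi_sy$ and $s\in D(\pi_sy)$. If $s\in D(x)$, then $\pi_sx=x\le\pi_sy$. Otherwise $\pi_sx=sx\le\pi_sy$ by (L). $\square$

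Statement (B) and the Lemma apply equally to $I'$ and $M'$.

## 3. Proof of the theorem

Call a map $\sigma$ from an interval to $W$ *increasing* if $\sigma(x)<\sigma(sx)$ in the Bruhat order for every edge $x\to sx$ of the interval. Consider the condition

> $(*)$ There is a descent-preserving bijection $\sigma:I\to I'$ such that $\sigma$ and $\sigma^{-1}$ are both increasing.

The implications (3) $\Rightarrow$ $(*)$ and (4) $\Rightarrow$ (1) are immediate. The following three steps therefore prove the theorem.

### Step 1: (1) implies $(*)$

Let $f:M\to M'$ be an isomorphism. Its matrix in the bases $I$ and $I'$ has nonzero determinant. Choose a nonzero term in the expansion of this determinant. This gives a bijection $\sigma:I\to I'$ such that $\sigma(x)$ has nonzero coefficient in $f(x)$ for every $x\in I$.

Let $p$ be a monomial. Then $f(pM)=pM'$. If $x\in I\cap pM$, then $f(x)\in pM'$, so $\sigma(x)\in pM'$ by (B). Thus $\sigma$ injects $I\cap pM$ into $I'\cap pM'$. Both sets have $\dim pM=\dim pM'$ elements. Hence, for every $x\in I$ and every monomial $p$,
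$$
x\in pM\iff\sigma(x)\in pM'. \tag{E}
$$

Since $x\in\pi_sM$ if and only if $s\in D(x)$, the case $p=\pi_s$ shows that $\sigma$ is descent-preserving.

Now let $x\to sx$ be an edge of $I$. Following a path from $u'$ to $\sigma(x)$, write $\sigma(x)=pu'$ with $p$ a monomial. By (E) we have $x\in pM$, so $sx=\pi_sx\in\pi_spM$. By (E) again, $\sigma(sx)\in\pi_spM'$. By (B), this means that $\sigma(sx)=\pi_spy$ for some $y\in I'$. In particular $py\ne0$. Since $u'\le y$, the Lemma gives
$$
\sigma(x)=pu'\le py\le\pi_spy=\sigma(sx).
$$
As $\sigma$ is injective, $\sigma(x)<\sigma(sx)$. So $\sigma$ is increasing. Property (E) is symmetric in the two intervals, so the same argument shows that $\sigma^{-1}$ is increasing.

### Step 2: $(*)$ implies (2)

Define ranks by $r(x)=\ell(x)-\ell(u)$ on $I$ and $r'(y)=\ell(y)-\ell(u')$ on $I'$. A path from $u$ to $x$ has $r(x)$ edges, and the nonnegative integer-valued function $r'\circ\sigma$ strictly increases along it. Hence $r'(\sigma(x))\ge r(x)$. The same argument for $\sigma^{-1}$ gives the reverse inequality, so $\sigma$ preserves rank. In particular $\sigma(u)=u'$ and $\sigma(v)=v'$, since the endpoints of an interval are its unique elements of least and greatest rank.

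Let $x\to sx$ be an edge of $I$. By $(*)$, we have $\sigma(x)<\sigma(sx)$ and $s\in D(\sigma(sx))\setminus D(\sigma(x))$. So (L) gives $s\sigma(x)\le\sigma(sx)$. Both sides have length $\ell(\sigma(x))+1$, and therefore
$$\sigma(sx)=s\sigma(x).$$
Thus $x^{-1}\sigma(x)$ is constant along edges, and so it equals $u^{-1}u'$ throughout $I$. That is, $\sigma(x)=xu^{-1}u'$. Since $\sigma(v)=v'$ and $\sigma$ is descent-preserving, (2) follows.

### Step 3: (2) implies (3) and (4)

We have $\ell(vu^{-1})=\ell(v)-\ell(u)$, and multiplying by a generator changes length by one. So the paths from $u$ to $v$ are exactly
$$u\to s_1u\to s_2s_1u\to\dots\to s_n\cdots s_1u,$$
where $s_n\cdots s_1$ runs over the reduced words of $vu^{-1}$. Every element and every edge of $I$ lies on such a path. The same description holds for $I'$.

Since $vu^{-1}=v'u'^{-1}$, the map $x\mapsto xu^{-1}u'$ is therefore a bijection $I\to I'$ that matches the labelled edges of $I$ with those of $I'$. By (2) it is also descent-preserving. The edges determine the weak order on an interval, which gives (3). The labelled edges and the descent sets determine the action of $H$, which gives (4). $\blacksquare$

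## 4. What else the proof gives

**Subspaces suffice.** Step 1 uses only that $f$ is a linear isomorphism satisfying $f(pM)=pM'$ for every monomial $p$. The existence of such a linear map is therefore a fifth condition equivalent to (1)–(4). For any such $f$, Step 2 identifies the bijection attached to an arbitrary nonzero term of $\det f$. So the expansion of $\det f$ has exactly one nonzero term, the one given by $x\mapsto xu^{-1}u'$.

**Any field.** The proof is unchanged if $\mathbb C$ is replaced by an arbitrary field.

**Greatest elements are not needed.** Let $I$ be a nonempty finite union of intervals with a common least element $u$. The formula of Section 1 still defines a module with basis $I$. It is the quotient of the left ideal $\operatorname{span}\{\pi_x:x\ge_Lu\}$ by the left ideal $\operatorname{span}\{\pi_x:x\ge_Lu,\ x\notin I\}$, where $\{\pi_x\}_{x\in W}$ is the standard basis of $H$.

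Let $I'$ be another such set, with least element $u'$. Steps 1 and 2 use $v$ and $v'$ only to record that $\sigma(v)=v'$. Hence, if the two modules are isomorphic, then $x\mapsto xu^{-1}u'$ is a descent-preserving bijection $I\to I'$. The converse follows from the formula for the action, because this map commutes with left multiplication in $W$.
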